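\documentclass[10pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HM}{H^{\mathrm{M}}}
\newcommand{\Hs}{\tilde{H}_{1/2}}
\newcommand{\Eg}{E_{\mathrm{g}}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Exponent of Guessing with Quantum Side Information:
Two Secrets for the Price of One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanson, Katariya, Datta, and Wilde expressed the exponent of guessing with
quantum side information as a regularized entropy, placed it between two
single-letter quantities, and left its evaluation open. We show that neither
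quantity is the exponent in general, and that the regularization cannot be cut
off at any fixed block length, even approximately. The main example consists of
$d$ equiprobable pure states. Finding one secret takes
$d/\operatorname{polylog}d$ guesses on average, whereas two independent secrets
can always be found within $d$ guesses. The two-copy measurement is obtained
from one that is allowed to give up, by ensuring that it never gives up on both
copies. We also determine the exponent for every ensemble at small moment
orders, for qubits at orders up to one, and for irreducibly symmetric
ensembles. If the guesser may declare an error, then the exponent is
single-letter for every ensemble and is determined by the accessible
information.
\end{abstract}

\begin{IEEEkeywords}
accessible information, additivity, conditional R\'enyi entropy, guessing,
quantum side information
\end{IEEEkeywords}

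\section{Introduction}
Suppose that a secret $X$ has to be found by submitting candidates one at a
time, and let $G$ be the number of candidates submitted \cite{Massey}. When the
guesser observes a correlated random variable $Y$, Arikan \cite{Arikan} showed
that the least value of $\Ex[G^\rho]$ is governed by the conditional R\'enyi
entropy of order $1/(1+\rho)$. This entropy is additive, so the exponent for $n$
independent secrets has a single-letter formula.

Now let the side information be a quantum system $B$, whose $n$ copies may be
measured jointly. Hanson, Katariya, Datta, and Wilde \cite{HKDW} showed that the
exponent $E(1)$ of the expected number of guesses satisfies
\begin{align}
 \Hs(X|B)\ \le\ E(1)=\lim_{n\to\infty}\frac1n\HM_{1/2}(X^n|B^n)\ \le\ \HM_{1/2}(X|B).
 \label{eq:known}
\end{align}
Here $\Hs$ is the sandwiched conditional R\'enyi entropy, and $\HM_{1/2}$ is the
classical one minimized over measurements. They left open whether the limit has
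a single-letter form, and asked in particular whether it equals the lower bound.
It equals the upper bound exactly when joint measurements bring no gain in the
exponent. This paper decides both possibilities.

Our starting point is an idea of Kuzuoka \cite{Kuzuoka}. He allowed the guesser
to give up, thereby replacing the joint distribution by a sub-probability, and
showed that a vanishing probability of giving up lowers the exponent from a
R\'enyi entropy to the Shannon entropy. In other words, the error-free moment is
dominated by rare unfavorable events. A classical guesser can escape these
events only by declaring an error. We find that a quantum guesser can escape
some of them without any error, because the events of giving up on different
copies can be made mutually exclusive.

\subsection{Contributions}
Our main result, Theorem~\ref{thm:two}, gives an ensemble of $d$ pure states
such that, for every $\rho>0$, the optimal moment for one secret is $d^\rho$ up
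to logarithmic factors, while the optimal moment for two secrets is at most
$d^\rho$. Two secrets are never easier to guess than one, so this is the largest
possible failure of additivity on two copies, up to those factors. For this
ensemble the lower bound, the exponent, and the upper bound in \eqref{eq:known}
are respectively
\[
 O(1),\qquad \tfrac12\log d-O(\log\log d),\qquad \log d-O(\log\log d).
\]
Theorem~\ref{thm:block} shows that no fixed number of letters repairs the upper
bound. For every $m$, the $m$-letter expression can be arbitrarily large while
the exponent is arbitrarily small.

Next we identify cases in which the upper bound is the exponent
(Theorem~\ref{thm:add} and Corollary~\ref{cor:single}). They include every
ensemble when $\rho$ is below an explicit threshold, and every qubit ensemble
when $\rho\le1$. For the four BB84 states we obtain $E(1)=\log(3/2+\sqrt2)$,
which exceeds the lower bound in \eqref{eq:known}. The upper bound is also the
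exact exponent of adaptive local strategies (Theorem~\ref{thm:local}).

Finally, Theorem~\ref{thm:err} solves the problem for all ensembles when errors
are allowed as in \cite{Kuzuoka}. For every error probability below one, the
exponent is $\rho\,(H(X)-I_{\rm acc})$, where $I_{\rm acc}$ is the accessible
information.

\subsection{Related Work}
Guessing with quantum side information was introduced by Chen, Cao, Wang, and
Feng \cite{CCWF}. Besides \cite{HKDW}, later work includes exact one-copy
solutions for qubit ensembles \cite{DBK}, and data processing inequalities and
bounds in terms of the Holevo information \cite{MBR}. For classical side
information, the results of \cite{Kuzuoka} were refined by Sakai and Tan
\cite{ST}. To our knowledge, \eqref{eq:known} has remained the best general
description of the exponent, and the additivity of $\HM_\alpha$ for
$0<\alpha<1$ has not been decided.

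Additivity is known at order one, where it is the additivity of the accessible
information (see \cite{DLT}), and at order infinity \cite{KRS}. Our proof of
Theorem~\ref{thm:add} follows the conditioning argument used in such results,
and in King's theorem on entanglement-breaking channels \cite{King}. The failure
of the lower bound in \eqref{eq:known} is the easier half of our answer, and is
a form of information locking \cite{Lock}.

Measurements that either identify a state or give up are those of unambiguous
discrimination \cite{Chefles}. That separable measurements can outperform local
ones was discovered in \cite{Bennett}. A worst-case quantity related to ours,
the Schmidt number, is known not to be multiplicative \cite{TH}. For pure states
and $\rho=1$, computing $\HM_{1/2}$ amounts to writing a Gram matrix as
$\sum_y u_yu_y^*$ with the least value of $\sum_y\|u_y\|_1^2$. Bandeira, Mixon,
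and Steinerberger \cite{BMS} bounded this value from below for a random matrix.
Our one-copy bound is in the same spirit, but our matrix must also contain
planted sparse vectors, which the two-copy measurement uses.

\subsection{Paper Organization}
Section~\ref{sec:ent} defines the measured entropy and gives conditions for its
additivity. Sections~\ref{sec:zero} and \ref{sec:err} treat guessing without and
with errors. Section~\ref{sec:conc} lists the questions that remain. The proofs
are in the appendices.

\section{Measured Conditional R\'enyi Entropy}\label{sec:ent}
Logarithms are natural. An \emph{ensemble} $(X,B)$ is a finite family
$(\sigma_x)_{x\in\cX}$ of positive semidefinite operators on a
finite-dimensional space $\cH$ with $\sum_x\Tr\sigma_x=1$. The secret equals $x$
with probability $\Tr\sigma_x$, and $B$ is then in the state
$\sigma_x/\Tr\sigma_x$. We restrict $\cH$ to the support of
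$\sigma=\sum_x\sigma_x$. The ensemble $(X^n,B^n)$ consists of the operators
$\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n}$.

A \emph{measurement} is a finite family of operators $M_y\ge0$ with
$\sum_yM_y=I$. Its outcome $Y$ has joint law $P_{XY}(x,y)=\Tr\sigma_xM_y$ with
the secret. For $\alpha\in(0,1)\cup(1,\infty)$ and $M\ge0$, put
\begin{align}
 f_\alpha(M)=\Big[\sum_{x\in\cX}(\Tr\sigma_xM)^\alpha\Big]^{1/\alpha}.
\end{align}
Let $r_\alpha(X|B)$ be the infimum of $\sum_yf_\alpha(M_y)$ over measurements if
$\alpha<1$, and the supremum if $\alpha>1$. The \emph{measured conditional
R\'enyi entropy} is
\begin{align}
 \HM_\alpha(X|B)=\frac{\alpha}{1-\alpha}\log r_\alpha(X|B).
\end{align}
It is the infimum of Arimoto's conditional entropy of $X$ given $Y$. At order
one we put $\HM(X|B)=\inf H(X|Y)=H(X)-I_{\rm acc}$. The lower bound in
\eqref{eq:known} is
\begin{align}
 \Hs(X|B)=2\log\max_{\tau}\sum_x\Tr\big|\sigma_x^{1/2}\tau^{1/2}\big|,
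 \label{eq:sand}
\end{align}
where $\tau$ ranges over density operators on $\cH$.

Since $f_\alpha$ is multiplicative on tensor products, product measurements show
that $\HM_\alpha$ is subadditive. The following conditions ensure equality.

\begin{theorem}\label{thm:add}
We have $\HM_\alpha(X^n|B^n)=n\HM_\alpha(X|B)$ for all $n$ in each of the
following cases.
\begin{enumerate}
\item[(a)] $\alpha>1$.
\item[(b)] $\alpha<1$ and $|\cX|^{(1-\alpha)/\alpha}(1-\mu)\le1$, where $\mu>0$
is the least eigenvalue of $\sigma$.
\item[(c)] $1/2\le\alpha<1$ and $\dim\cH=2$.
\item[(d)] $\alpha<1$, and a finite group of unitaries acts irreducibly on $\cH$
and permutes the family $(\sigma_x)$ by conjugation. In this case
$r_\alpha(X|B)=\dim\cH\cdot\min_{\|\phi\|=1}f_\alpha(\phi\phi^*)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:add}.

\section{Guessing Without Errors}\label{sec:zero}
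From now on $\rho>0$ and $\alpha=1/(1+\rho)$. A \emph{strategy} consists of a
measurement and, for each outcome, an ordering of $\cX$. Nothing is gained by
measuring again between guesses \cite{HKDW}. Let $G$ be the position of $X$ in
the chosen ordering, and let $G_\rho(X|B)$ be the infimum of $\Ex[G^\rho]$ over
strategies.

Arikan's inequalities \cite{Arikan} state that, for a fixed measurement, the
least value of $\Ex[G^\rho]$ lies between
$(1+\log|\cX|)^{-\rho}\sum_yf_\alpha(M_y)$ and $\sum_yf_\alpha(M_y)$. Hence
\begin{align}
 (1+\log|\cX|)^{-\rho}\,r_\alpha(X|B)\le G_\rho(X|B)\le r_\alpha(X|B).
 \label{eq:arikan}
\end{align}
By subadditivity, the \emph{guessing exponent} exists and satisfies
\begin{align}
 E(\rho):=\lim_{n\to\infty}\frac1n\log G_\rho(X^n|B^n)
 =\inf_{m\ge1}\frac{\rho}{m}\HM_\alpha(X^m|B^m).
 \label{eq:reg}
\end{align}
A guesser holding one copy can prepare further copies with secrets known to him.
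Therefore
\begin{align}
 G_\rho(X|B)\le G_\rho(X^m|B^m),\qquad m\ge1.
 \label{eq:mono}
\end{align}
Our main theorem says that \eqref{eq:mono} can be almost an equality even when
one copy is almost as hard as guessing blindly.

\begin{theorem}\label{thm:two}
Let $k$ be a sufficiently large prime and $d=k^2$. There is an ensemble of $d$
equiprobable, linearly independent pure states with the following properties.
\begin{enumerate}
\item[(i)] Every strategy for $(X,B)$ satisfies
$\Pr\{G>d/(\log d)^4\}\ge2^{-12}(\log d)^{-4}$.
\item[(ii)] Some strategy for $(X^2,B^2)$ satisfies $G\le d$ with probability
one.
\end{enumerate}
Consequently, for every $\rho>0$,
\begin{align}
 \frac{d^\rho}{2^{12}(\log d)^{4\rho+4}}\le G_\rho(X|B)\le G_\rho(X^2|B^2)\le d^\rho.
 \label{eq:two}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:gap}
For this ensemble and every fixed $\rho>0$,
\begin{align}
 E(\rho)\le\frac\rho2\log d,\qquad \HM_\alpha(X|B)=\log d-O(\log\log d).
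\end{align}
Moreover, $E(1)\ge\log\frac{\sqrt d-1}{4\log d}$ and $\Hs(X|B)\le\log2$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:two}.

\begin{remark}
Measurements on linearly independent pure states correspond to decompositions of
their Gram matrix into positive semidefinite parts. Our Gram matrix is
$\Gamma=\frac12I+\frac12R$, where $R=I-Z\ge0$ and $Z$ is a sum of rank-one
matrices, each supported on $\sqrt d$ symbols. This decomposition describes a
measurement that either identifies $X$ (the part $I$) or gives up (the part
$R$). If it is repeated independently, then the term $R\otimes R$, which gives
up twice, dominates the guessing moment. The identity
\begin{align}
 \Gamma\otimes\Gamma=\tfrac12\,I\otimes R+\tfrac12\,R\otimes I+\tfrac14\,Z\otimes Z
 \label{eq:key}
\end{align}
removes that term. Its last summand narrows each secret down to $\sqrt d$
candidates. The work lies in choosing $Z$ so that no one-copy measurement avoids
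large lists.
\end{remark}

One might hope that the infimum in \eqref{eq:reg} is attained, or approximated,
at some universal block length. This is not so.

\begin{theorem}\label{thm:block}
For all $\rho,\eta,A>0$ and every integer $m\ge1$, there is an ensemble of pure
states such that
\begin{align}
 E(\rho)\le\eta\qquad\text{and}\qquad
 \frac{\rho}{j}\HM_\alpha(X^j|B^j)\ge A\quad(j=1,\dots,m).
\end{align}
\end{theorem}

The one-letter expression does have an operational meaning. Call a strategy for
$(X^n,B^n)$ \emph{local} if its measurement takes finitely many steps, each of
which applies a quantum instrument with finitely many outcomes to a single copy.
The copy and the instrument may depend on all earlier outcomes, and copies may
be revisited.

\begin{theorem}\label{thm:local}
For every ensemble, the guessing exponent of local strategies is
$\rho\HM_\alpha(X|B)$.
\end{theorem}

All operators of the measurement given by \eqref{eq:key} are tensor products.
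Thus separable measurements can beat local ones by an exponential factor.

Combining \eqref{eq:reg} with Theorem~\ref{thm:add} gives the following exact
values.

\begin{corollary}\label{cor:single}
We have $E(\rho)=\rho\HM_\alpha(X|B)$ if $|\cX|^\rho(1-\mu)\le1$, if $\dim\cH=2$
and $\rho\le1$, or if the ensemble has the symmetry in
Theorem~\ref{thm:add}(d). For the equiprobable states
$|0\rangle,|1\rangle,|+\rangle,|-\rangle$,
\begin{align}
 E(1)=\log\big(\tfrac32+\sqrt2\big)>\log2\ge\Hs(X|B).
\end{align}
\end{corollary}

Theorems~\ref{thm:block} and \ref{thm:local} and Corollary~\ref{cor:single} are
proved in Appendix~\ref{app:rest}.

\section{Guessing Allowing Errors}\label{sec:err}
We now use the model of \cite{Kuzuoka} after the measurement. Before each guess
the guesser may give up, with a probability that depends on the step and on the
outcome. Let $p_e$ be the probability that he gives up before finding the
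secret. Let $\bar C_\rho$ be the expectation of the cost, which is $G^\rho$ if
he finds the secret and zero otherwise.

\begin{definition}
For $\varepsilon\in[0,1)$, let $\Eg(\rho,\varepsilon)$ be the infimum of
$\limsup_n\frac1n\log\bar C_\rho$ over sequences of such strategies for
$(X^n,B^n)$ with $\limsup_np_e\le\varepsilon$.
\end{definition}

The case $\varepsilon=0$ permits a vanishing error, so it differs from the
problem of Section~\ref{sec:zero}.

\begin{theorem}\label{thm:err}
For every ensemble, every $\rho>0$, and every $\varepsilon\in[0,1)$,
\begin{align}
 \Eg(\rho,\varepsilon)=\rho\HM(X|B)=\rho\,(H(X)-I_{\rm acc}).
\end{align}
Moreover, for $0<\delta\le1$, every strategy for $(X^n,B^n)$ satisfies
\begin{align}
 \Pr\big\{G\le e^{n(\HM(X|B)-\delta)}\big\}\le e^{-n\delta^2/(8|\cX|)}.
 \label{eq:sc}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:err}. The advantage of joint measurements
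found in Section~\ref{sec:zero} therefore disappears as soon as a vanishing
error is tolerated.

\section{Concluding Remarks}\label{sec:conc}
Neither single-letter bound in \eqref{eq:known} is the guessing exponent, and no
fixed block length in \eqref{eq:reg} approximates it for all ensembles. The
exponent is nevertheless single-letter at small orders, for local strategies,
and whenever errors are allowed.

We have not obtained a closed formula for $E(\rho)$ that covers all ensembles
and all $\rho$, and our results do not exclude a formula built from some other
quantity. We also do not know the least dimension in which additivity fails. For
$\rho\le1$ it is at least three, by Theorem~\ref{thm:add}(c).

\appendices
\section{Proof of Theorem \ref{thm:add}}\label{app:add}
\subsection{Lemmas}
Write $f=f_\alpha$. Call a Hermitian operator $\Lambda$ \emph{feasible} if, for
all $M\ge0$,
\[
 \Tr\Lambda M\le f(M)\quad(\alpha<1),\qquad \Tr\Lambda M\ge f(M)\quad(\alpha>1).
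\]
Summing over a measurement shows that $\Tr\Lambda\le r_\alpha(X|B)$ in the first
case and $\Tr\Lambda\ge r_\alpha(X|B)$ in the second. A feasible $\Lambda$ with
$\Tr\Lambda=r_\alpha(X|B)$ is called a \emph{certificate}.

\begin{lemma}\label{lem:cert}
Every ensemble has a certificate.
\end{lemma}
\begin{IEEEproof}
Let $\alpha<1$. For $M\ge0$ define
\begin{align}
 r(M)=\inf\Big\{\sum_if(M_i):\ M_i\ge0,\ \sum_iM_i=M\Big\},
 \label{eq:roof}
\end{align}
where the sums are finite. This function is finite, positively homogeneous, and
subadditive, hence convex. It has a subgradient $\Lambda$ at the interior point
$I$, so that $r(M)\ge r(I)+\Tr\Lambda(M-I)$. Taking $M=0$ and $M=2I$ gives
$\Tr\Lambda=r(I)=r_\alpha(X|B)$. Therefore $\Tr\Lambda M\le r(M)\le f(M)$.

For $\alpha>1$, replace the infimum by a supremum, which is at most
$\Tr\sigma M$, and take a supergradient of the resulting concave function.
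\end{IEEEproof}

\begin{lemma}\label{lem:tensor}
If $\Lambda_1,\Lambda_2\ge0$ are feasible for two ensembles, then
$\Lambda_1\otimes\Lambda_2$ is feasible for their product.
\end{lemma}
\begin{IEEEproof}
Let $f_1,f_2,f$ be the functions of the two ensembles and of their product, and
let $(\sigma_x)$ be the first ensemble. For $M\ge0$, the partial traces
\[
 M_x=\Tr_1[(\sigma_x\otimes I)M],\qquad M'=\Tr_2[(I\otimes\Lambda_2)M]
\]
are positive semidefinite, and $\Tr\Lambda_2M_x=\Tr\sigma_xM'\ge0$. If
$\alpha<1$, then
\[
 f(M)=\Big[\sum_xf_2(M_x)^\alpha\Big]^{1/\alpha}
 \ge\Big[\sum_x(\Tr\Lambda_2M_x)^\alpha\Big]^{1/\alpha}
 =f_1(M')\ge\Tr(\Lambda_1\otimes\Lambda_2)M.
\]
If $\alpha>1$, then both inequalities are reversed.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:add}}
Suppose that some certificate $\Lambda$ is positive semidefinite. By
Lemma~\ref{lem:tensor}, $\Lambda^{\otimes n}$ is feasible for $(X^n,B^n)$. Its
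trace is $r_\alpha(X|B)^n$, and product measurements approach this value. Hence
$r_\alpha(X^n|B^n)=r_\alpha(X|B)^n$. It remains to find such a certificate in
each case.

(a) Feasibility gives $\Tr\Lambda M\ge f(M)\ge0$ for all $M\ge0$.

(b) Put $c=|\cX|^{(1-\alpha)/\alpha}$. H\"older's inequality gives
$\Tr\sigma M\le f(M)\le c\Tr\sigma M$. So a certificate satisfies
$c\sigma-\Lambda\ge0$ and $\Tr(c\sigma-\Lambda)\le c-1$. It follows that
\[
 \Lambda\ge c\sigma-(c-1)I\ge[1-c(1-\mu)]I\ge0.
\]

(c) For $\alpha<1$ we have $f(M+M')\ge f(M)+f(M')$, so rank-one measurements
suffice. The set $\{(\phi\phi^*,f(\phi\phi^*)):\|\phi\|=1\}$ has a compact convex
hull. Hence the infimum is attained by some decomposition
$I=\sum_y\phi_y\phi_y^*$. Define
\[
 \nu(\phi)=f(\phi\phi^*)^{1/2}
 =\Big[\sum_x\|\sigma_x^{1/2}\phi\|^{2\alpha}\Big]^{1/(2\alpha)},
\]
which is a norm because $2\alpha\ge1$. A certificate satisfies
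$\phi^*\Lambda\phi\le\nu(\phi)^2$ for all $\phi$. Equality holds at every
$\phi_y$, since the sums of the two sides over $y$ agree.

Two of the vectors, say $\phi_1$ and $\phi_2$, form a basis of $\cH$. For
complex $t$,
\[
 (\phi_1+t\phi_2)^*\Lambda(\phi_1+t\phi_2)\le\big(\nu(\phi_1)+|t|\nu(\phi_2)\big)^2.
\]
Expanding and choosing the phase of $t$ gives
$|\phi_1^*\Lambda\phi_2|\le\nu(\phi_1)\nu(\phi_2)$. Thus the matrix
$(\phi_i^*\Lambda\phi_j)_{i,j=1,2}$ is positive semidefinite, and so is
$\Lambda$.

(d) The function $f$ is invariant under the group, so the group average of a
certificate is a certificate. By Schur's lemma it equals $cI$, where
$c=r_\alpha(X|B)/\dim\cH>0$. Since $f(M+M')\ge f(M)+f(M')$, an operator $c'I$ is
feasible exactly when $c'\le\min_{\|\phi\|=1}f(\phi\phi^*)$. A certificate has
the largest trace among feasible operators, so $c$ equals this minimum. \qed

\section{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor:gap}}\label{app:two}
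\subsection{Lemmas}
\begin{lemma}\label{lem:tail}
Let $\xi_1,\dots,\xi_k$ be independent uniform signs, let $u_1,\dots,u_k$ be
real, and put $V=(\sum_i\xi_iu_i)^2-\sum_iu_i^2$. For every $s>0$,
\begin{align}
 \Ex e^{-sV}\le\exp\Big\{4s^2\sum_{i\ne j}u_i^2u_j^2\Big\},
\end{align}
where the sum runs over ordered pairs.
\end{lemma}
\begin{IEEEproof}
Assume that $a=u_1$ has the largest modulus. Put $T=\sum_{i>1}\xi_iu_i$ and
$b^2=\sum_{i>1}u_i^2$. Then $V=2a\xi_1T+(T^2-b^2)$.

The bound $\cosh z\le e^{z^2/2}$ gives $\Ex e^{-4sa\xi_1T}\le e^{8s^2a^2b^2}$.
The bounds $e^{-z}\le1-z+z^2/2$ for $z\ge0$ and $\Ex T^4\le3b^4$ give
$\Ex e^{-2s(T^2-b^2)}\le e^{6s^2b^4}$. By the Cauchy--Schwarz inequality,
\[
 \Ex e^{-sV}\le e^{4s^2a^2b^2+3s^2b^4}\le e^{4s^2b^2(a^2+b^2)}.
\]
Finally,
$\sum_{i\ne j}u_i^2u_j^2=\sum_iu_i^2(a^2+b^2-u_i^2)\ge(a^2+b^2)b^2$.
\end{IEEEproof}

\medskip
Let $\cX=\mathbb F_k^2$, and let $(e_x)$ be the standard basis of
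$\mathbb C^{\cX}$. Put
\[
 L=2\log d,\qquad K=\lceil d/(\log d)^4\rceil.
\]
We use the $k^2$ non-vertical lines of $\cX$. Each line has $k$ points, each
point lies on $k$ lines, and two points lie on at most one line. Given a sign
$\xi_{\ell,x}$ for each line $\ell$ and each $x\in\ell$, define
\begin{align}
 z_\ell=\frac1{\sqrt k}\sum_{x\in\ell}\xi_{\ell,x}e_x,\qquad
 P=\sum_\ell z_\ell z_\ell^*,\qquad S=P-I.
\end{align}
The matrix $S$ is real and symmetric with zero diagonal. Each row has exactly
$k(k-1)$ nonzero entries, all equal to $\pm1/k$. For every choice of signs we
therefore have
\begin{align}
 \Tr S=0,\qquad \Tr S^2=d\,\frac{k-1}{k}\ge\frac d2,\qquad \|S\|\le k.
 \label{eq:S}
\end{align}

\begin{lemma}\label{lem:matrix}
For large $k$, the signs can be chosen so that $P\le LI$ and
\begin{align}
 v^*Sv\ge-\frac{\|v\|^2}{16L}
 \label{eq:sparse}
\end{align}
for every $v\in\mathbb C^{\cX}$ with at most $K$ nonzero entries.
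\end{lemma}
\begin{IEEEproof}
Choose the signs independently and uniformly. We use the matrix Chernoff bound
\cite[Theorem 1.1]{Tropp} in the following form. If independent positive
semidefinite $d\times d$ matrices have norm at most one and their sum has mean
$I$, then the sum has norm at least $t\ge1$ with probability at most $d(e/t)^t$.
This applies to $P$, and gives $\Pr\{\|P\|\ge L\}\le1/d$ once $L\ge e^2$.

Fix a real unit vector $v$. We have $k\,v^*Sv=\sum_\ell V_\ell$, where the
variables
\[
 V_\ell=\Big(\sum_{x\in\ell}\xi_{\ell,x}v_x\Big)^2-\sum_{x\in\ell}v_x^2
\]
are independent. Two points share at most one line, so Lemma~\ref{lem:tail}
gives $\Ex e^{-s\sum_\ell V_\ell}\le e^{4s^2}$. Markov's inequality with
$s=k\eta/8$ then gives
\begin{align}
 \Pr\{v^*Sv\le-\eta\}\le e^{-d\eta^2/16}.
 \label{eq:point}
\end{align}

For each set of $K$ coordinates, take a $(1/d)$-net of the real unit sphere on
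these coordinates with at most $(3d)^K$ points. Altogether there are at most
$(3d^2)^K=\exp\{O(d/(\log d)^3)\}$ points. With $\eta=1/(32L)$, the right side
of \eqref{eq:point} is $\exp\{-\Omega(d/(\log d)^2)\}$. Hence, with probability
tending to one, $v^*Sv>-1/(32L)$ at all net points.

By \eqref{eq:S}, replacing a unit vector by its nearest net point changes
$v^*Sv$ by at most $2k/d$, which is below $1/(32L)$ for large $k$. This proves
\eqref{eq:sparse} for real vectors. Since $S$ is real and symmetric, the complex
case follows by treating the real and imaginary parts separately.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:two}}
Fix signs as in Lemma~\ref{lem:matrix}, and put
\[
 Z=P/L,\qquad R=I-Z\ge0,\qquad \Gamma=I-Z/2.
\]
Then $I/2\le\Gamma\le I$, and the diagonal of $\Gamma$ is constant. Hence
\[
 \sigma_x=\frac{\Gamma^{1/2}e_xe_x^*\Gamma^{1/2}}{\Tr\Gamma},\qquad x\in\cX,
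\]
is an ensemble of equiprobable, linearly independent pure states. The relation
$N_y=\Gamma^{1/2}M_y\Gamma^{1/2}$ is a bijection between measurements and
decompositions $\Gamma=\sum_yN_y$ with $N_y\ge0$. Under this bijection,
\begin{align}
 P_{XY}(x,y)=N_y(x,x)/\Tr\Gamma.
 \label{eq:diag}
\end{align}
The same holds for $n$ copies with $\Gamma^{\otimes n}$ in place of $\Gamma$.

\begin{IEEEproof}[Proof of (i)]
Fix a strategy. Splitting its measurement operators into rank-one parts, while
keeping the orderings, does not change the law of $G$. So we may assume that
$N_y=u_yu_y^*$. Write $u_y=v_y+w_y$, where $v_y$ is the restriction of $u_y$ to
the first $K$ guesses for the outcome $y$. Put $W=\sum_y\|w_y\|^2$. By
\eqref{eq:diag},
\[
 \Pr\{G>K\}=W/\Tr\Gamma\ge W/d.
\]

Since $\|S\|\le L$, inequality \eqref{eq:sparse} gives
\[
 u_y^*Su_y\ge-\frac{\|u_y\|^2}{16L}-3L\|u_y\|\,\|w_y\|.
\]
Sum over $y$, and use $\sum_y\|u_y\|^2=\Tr\Gamma\le d$ and the Cauchy--Schwarz
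inequality. This yields
\[
 \Tr\Gamma S\ge-\frac d{16L}-3L\sqrt{dW}.
\]
On the other hand, \eqref{eq:S} gives
\[
 \Tr\Gamma S=-\frac{\Tr S^2}{2L}\le-\frac d{4L}.
\]
Therefore $\sqrt{W/d}\ge1/(16L^2)$, that is, $W/d\ge2^{-12}(\log d)^{-4}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (ii)]
Expanding $(I-Z/2)\otimes(I-Z/2)$ verifies \eqref{eq:key}. Thus
$\Gamma\otimes\Gamma$ is the sum of the positive semidefinite matrices
\[
 \tfrac12\,e_xe_x^*\otimes R,\qquad \tfrac12\,R\otimes e_xe_x^*,\qquad
 \frac1{4L^2}\,z_\ell z_\ell^*\otimes z_{\ell'}z_{\ell'}^*,
\]
over all points $x$ and all pairs of lines $(\ell,\ell')$. Their diagonals are
supported on $\{x\}\times\cX$, $\cX\times\{x\}$, and $\ell\times\ell'$,
respectively. Each of these sets has $d$ elements. By \eqref{eq:diag}, the
corresponding measurement always produces a list of $d$ pairs that contains the
true pair. The guesser tries these pairs first.
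\end{IEEEproof}

The bounds \eqref{eq:two} follow from (i), (ii), and \eqref{eq:mono}. \qed

\subsection{Proof of Corollary \ref{cor:gap}}
Measuring $n$ copies in pairs gives $G\le d^{\lceil n/2\rceil}$, so
$E(\rho)\le(\rho/2)\log d$. The estimate of $\HM_\alpha(X|B)$ follows from
\eqref{eq:arikan}, \eqref{eq:two}, and $r_\alpha(X|B)\le d^\rho$.

Let $\|N\|_{\ell_1}$ be the sum of the moduli of the entries of a matrix $N$.
If $N\ge0$, then $(\sum_x\sqrt{N(x,x)})^2\ge\|N\|_{\ell_1}$. Hence
\eqref{eq:diag} and the triangle inequality give
\[
 r_{1/2}(X^n|B^n)\ge\Big(\frac{\|\Gamma\|_{\ell_1}}{\Tr\Gamma}\Big)^n
 \ge\Big(\frac{k-1}{2L}\Big)^n.
\]
This is the lower bound on $E(1)$.

For any ensemble of pure states,
$\Tr|\sigma_x^{1/2}\tau^{1/2}|=(\Tr\sigma_x\tau)^{1/2}$. The Cauchy--Schwarz
inequality in \eqref{eq:sand} therefore gives
\begin{align}
 \Hs(X|B)\le\log\big(|\cX|\,\|\sigma\|\big).
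 \label{eq:pure}
\end{align}
Here $\sigma=\Gamma/\Tr\Gamma$ has norm at most $2/d$. \qed

\section{Proofs of Theorems \ref{thm:block} and \ref{thm:local} and
Corollary \ref{cor:single}}\label{app:rest}
\subsection{Proof of Theorem \ref{thm:block}}
Let $(X',B')$ be the ensemble of Theorem~\ref{thm:two}, with $d$ so large that
$\theta=\eta d^{-\rho/2}<1$. Define $(X,B)$ as follows. With probability
$\theta$ it is drawn from $(X',B')$. Otherwise $X$ is one new symbol, whose
state is orthogonal to all the old states.

On $n$ copies, first measure which of the two subspaces contains each copy. This
does not disturb the states, and it reveals the secret of every copy that
carries the new symbol. The number $J$ of remaining copies is binomial with
parameters $n$ and $\theta$. Measuring those copies in pairs gives
$G\le d^{\lceil J/2\rceil}\le d^{(J+1)/2}$. Hence
\[
 G_\rho(X^n|B^n)\le d^{\rho/2}\big(1-\theta+\theta d^{\rho/2}\big)^n
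 \le d^{\rho/2}(1+\eta)^n,
\]
and $E(\rho)\le\eta$.

Any strategy for $(X,B)$ restricts to a strategy for $(X',B')$, so
$G_\rho(X|B)\ge\theta\,G_\rho(X'|B')$. By \eqref{eq:arikan}, \eqref{eq:mono},
and \eqref{eq:two}, for every $j$,
\[
 r_\alpha(X^j|B^j)\ge G_\rho(X|B)\ge\frac{\eta\,d^{\rho/2}}{2^{12}(\log d)^{4\rho+4}}.
\]
The right side exceeds $e^{mA}$ for large $d$. Since
$\rho\HM_\alpha=\log r_\alpha$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:local}}
Represent a local measurement by the tree of its outcomes. The measurement
operator of each node is a product $M_1\otimes\cdots\otimes M_n$, and that of
the root is the identity. Passing from a node to its children splits one factor
into a sum of positive semidefinite operators and leaves the other factors
unchanged.

The function $r$ of \eqref{eq:roof} is nonnegative and subadditive. So the sum
of $\prod_ir(M_i)$ over the children of a node is at least its value at that
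node. Since $f_\alpha\ge r$, we obtain
\[
 \sum_{\text{leaves}}\prod_{i=1}^nf_\alpha(M_i)\ge r(I)^n=r_\alpha(X|B)^n.
\]
Product measurements approach this bound. Arikan's inequalities for a fixed
measurement now give the exponent $\log r_\alpha(X|B)$. \qed

\subsection{Proof of Corollary \ref{cor:single}}
Only the example needs a proof. The Pauli group acts irreducibly and permutes
the four states $\psi_x$, so Theorem~\ref{thm:add}(d) applies. If a unit vector
$\phi$ has Bloch coordinates $a$ and $b$ along the two axes of the ensemble,
then
\[
 \sum_x|\psi_x^*\phi|=g(a^2)+g(b^2),\qquad g(s)=\big(1+\sqrt{1-s}\big)^{1/2}.
\]
The function $g$ is concave and decreasing, and $a^2+b^2\le1$. So the minimum is
$g(1)+g(0)=1+\sqrt2$. Therefore
\[
 r_{1/2}(X|B)=2\cdot\tfrac14(1+\sqrt2)^2=\tfrac32+\sqrt2.
\]
Since $\sigma=I/2$, inequality \eqref{eq:pure} gives $\Hs(X|B)\le\log2$. \qed

\section{Proof of Theorem \ref{thm:err}}\label{app:err}
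Write $h=\HM(X|B)$.

\begin{IEEEproof}[Direct Part]
Fix $\delta>0$, choose a measurement with $H(X|Y)<h+\delta$, and apply it to
every copy. As in the classical problem, guess only the sequences whose
conditional probability given $Y^n$ is at least $e^{-n(h+\delta)}$, and then
give up. There are at most $e^{n(h+\delta)}$ such sequences, and $p_e\to0$ by
the law of large numbers. Hence $\Eg(\rho,\varepsilon)\le\rho(h+\delta)$, and we
let $\delta\downarrow0$.
\end{IEEEproof}

\begin{IEEEproof}[Converse Part]
Let $t>0$ and $\beta=1+t$. For a distribution $p$ on $\cX$, the inequalities
$e^{-z}\le1-z+z^2/2$ $(z\ge0)$ and $s(\log s)^2\le1$ $(0\le s\le1)$ give
\[
 \sum_xp(x)^\beta\le1-tH(p)+t^2|\cX|.
\]
Apply $z^{1/\beta}\le1+(z-1)/\beta$, take $p=P_{X|Y}(\cdot|y)$, and average over
$y$. Optimizing over measurements gives
\[
 r_\beta(X|B)\le\exp\Big\{-\frac t\beta\big(h-t|\cX|\big)\Big\}.
\]

Let $F=e^{n(h-\delta)}$. For each outcome, at most $F$ sequences have $G\le F$.
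By H\"older's inequality and Theorem~\ref{thm:add}(a), every strategy satisfies
\[
 \Pr\{G\le F\}\le F^{t/\beta}\,r_\beta(X^n|B^n)
 \le\exp\Big\{-\frac{nt}{\beta}\big(\delta-t|\cX|\big)\Big\}.
\]
Taking $t=\delta/(2|\cX|)$, so that $\beta\le2$, proves \eqref{eq:sc}.

Now consider strategies that may give up, with
$\limsup_np_e\le\varepsilon<1$. The cost is at least $F^\rho$ whenever the
secret is found and $G>F$. Thus
\[
 \bar C_\rho\ge F^\rho\big(1-p_e-\Pr\{G\le F\}\big).
\]
By \eqref{eq:sc}, the last factor is bounded away from zero for large $n$. Hence
$\Eg(\rho,\varepsilon)\ge\rho(h-\delta)$, and we let $\delta\downarrow0$.
\end{IEEEproof}

\end{document}
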